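\documentclass{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Clifford modules and the homotopy type\\ of gapped Dirac hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramovici and Kalugin described the space of gapped free-fermion hamiltonians with a compact symmetry group as a product of spaces of Clifford extensions. Their theorem concerns dimension $d=0$. Its application to Dirac hamiltonians rests on a conjecture, attributed to Kitaev, that a gapped mass term can be deformed to anticommute with the Dirac matrices. We determine the dimensions in which the description holds. It is exact for $d\le1$. It holds for every $d$ after stabilization, by an explicit deformation through Dirac hamiltonians. For every $d\ge2$ it fails at large finite size in all ten symmetry classes. In the classes with an integer invariant, the conjecture predicts $l+1$ phases for $l$ copies of an elementary Dirac fermion. We prove that the number of stably distinct phases is of exact order $l^d$. Six Majorana fields in the plane already give a counterexample.
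\end{abstract}

\section{Introduction}\label{sec:introduction}
This paper determines how far the classification of Abramovici and Kalugin \cite{AK} extends beyond dimension zero. Their main theorem concerns finitely many fermionic modes with a compact group of unitary and antiunitary symmetries. It retracts the space of gapped hamiltonians onto a product of spaces of Clifford extensions. They then count the inequivalent mass terms of a Dirac hamiltonian in dimension $d$. That count assumes a statement announced by Kitaev \cite{kitaev} and quoted in \cite{AK} as a conjecture: any mass term can be made to anticommute with the Dirac matrices without closing the gap. The argument in \cite{kitaev} allows extra modes and deformations through arbitrary functions of momentum. The later classifications \cite{FM,KZ,CS} also deform within much larger classes of hamiltonians, so they do not describe the space of mass terms itself.

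We show that the theorem of \cite{AK} extends without change to $d=1$, that it extends stably to all $d$, and that the stabilization cannot be omitted for any $d\ge2$ in any symmetry class. We also find the exact order of growth of the integer invariant with the number of fields. The closest earlier results are models of irradiated graphene \cite{usaj,BM}, which implicitly contradict the conjecture in class A for $d=2$, and bounds on Chern numbers of two-band lattice models \cite{ACJ}. They are compared with ours in section \ref{sec:discussion}.

Section \ref{sec:statement} poses the problem and states the results. Section \ref{sec:one} treats one dimension, and section \ref{sec:stable} constructs the stable deformation. Section \ref{sec:index} defines an index for mass terms. In section \ref{sec:large} we estimate it from both sides and complete the proofs of the theorems. Examples are given in section \ref{sec:examples}, and section \ref{sec:discussion} discusses earlier work and open questions. Three lemmas are proved in the Appendix.

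\section{Classification of gapped Dirac hamiltonians}\label{sec:statement}
We use the real Nambu space formulation of \cite{AK}. A compact group $G$ acts orthogonally on a finite-dimensional Euclidean space $W$. A continuous homomorphism $c:G\to\{\pm1\}$ has as its kernel the group $G_0$ of unitary symmetries. The other elements represent antiunitary or chiral symmetries. A real operator $X$ is \emph{admissible} if $gX=c(g)Xg$ for all $g\in G$.

A \emph{Dirac module} is such a space $W$ with admissible symmetric operators $\gamma^1,\dots,\gamma^d$ that anticommute and square to $1$. A \emph{mass} is an admissible antisymmetric operator $M$. Its hamiltonian at momentum $k\in\R^d$ is $-\rmi D_M(k)$, where
\begin{equation}
D_M(k)=\rmi\gamma\cdot k+M
\end{equation}
acts on $W\otimes\C$. Consider the spaces
$$
\tS(W)\subset\cA(W)\subset\cS(W).
$$
Here $\cS(W)$ consists of the masses for which $D_M(k)$ is invertible for all $k$. The space $\cA(W)$ consists of the invertible masses that anticommute with every $\gamma^\alpha$, and $\tS(W)$ of those that also satisfy $M^2=-1$. Spectral flattening is a deformation retraction of $\cA(W)$ onto $\tS(W)$. The gap
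$$
\Delta(M)=\inf_k\|D_M(k)^{-1}\|^{-1}
$$
is positive and continuous on $\cS(W)$. The question is:
\begin{quote}
Is the inclusion $\tS(W)\subset\cS(W)$ a homotopy equivalence? In particular, does every component of $\cS(W)$ contain an anticommuting mass?
\end{quote}
For $d=0$ the answer is yes, by the main theorem of \cite{AK}.

We need the following description of $\tS(W)$ from \cite[sections 6 and 7.2]{AK}. The module $W$ is a sum of blocks $W_\lambda$, indexed by the $G$-orbits of real irreducible representations of $G_0$. Admissible operators preserve the blocks, so $\cS(W)$ and $\tS(W)$ are products over $\lambda$. Each block belongs to one of ten classes, with an index $n$ defined modulo $8$ for the real classes and modulo $2$ for the complex ones. The space $\tS(W_\lambda)$ is the space of extensions of a Clifford module by one generator. Its limit for large multiplicity is the classifying space $R_{n-d}$ or $C_{n-d}$.

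Call $(W_0,\beta)$ \emph{elementary} if $\beta\in\tS(W_0)$ and $W_0$ is irreducible under $G$, the $\gamma^\alpha$ and $\beta$. A block that admits an anticommuting mass is isomorphic to a direct sum $W_0^l$ with $(W_0,\beta)$ elementary. We speak of \emph{integer type} if $n-d\equiv0,4\pmod 8$ in a real class, or if $n-d$ is even in a complex class. In that case $(W_0,\beta)$ and $(W_0,-\beta)$ are the two inequivalent irreducible modules of the extended Clifford algebra. The space $\tS(W_0^l)$ is then a disjoint union of $l+1$ Grassmannians, labelled by the multiplicities of these two modules.

To define stabilization, let $W^-$ be the space $W$ with $g$ replaced by $c(g)g$ and $\gamma^\alpha$ by $-\gamma^\alpha$. The operator $J(w,w')=(-w',w)$ belongs to $\tS(W\oplus W^-)$ and serves as the trivial mass. Put
$$
W^{(r)}=W\oplus(W\oplus W^-)^r,
$$
and embed $\cS(W^{(r)})$ in $\cS(W^{(r+1)})$ by $M\mapsto M\oplus J$.

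\begin{theorem}\label{thm:main}
Let $G$ be any compact symmetry group.
\begin{enumerate}
\item[(a)] If $d\le1$, then $\tS(W)$ is a deformation retract of $\cS(W)$.
\item[(b)] For every $d$, the inclusion
$$
\varinjlim_r\tS(W^{(r)})\subset\varinjlim_r\cS(W^{(r)})
$$
is a weak homotopy equivalence. Thus the second space, if nonempty, is weakly equivalent to the product over the blocks of $W$ of the classifying spaces $R_{n-d}$ or $C_{n-d}$.
\item[(c)] Let $d\ge2$ and let $(W_0,\beta)$ be elementary, in any of the ten classes. There is $b>0$ such that, for all large $l$,
$$
\dim H_*\bigl(\cS(W_0^l),\tS(W_0^l);\Z_2\bigr)\ge b\,l^d .
$$
In particular the inclusion is not a homotopy equivalence.
\end{enumerate}
\end{theorem}

For integer type the failure occurs on connected components, and its size can be determined.

\begin{theorem}\label{thm:growth}
Let $d\ge2$ and let $(W_0,\beta)$ be of integer type. There is a locally constant function $\nu:\cS(W_0^l)\to\Z$ with the following properties.
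\begin{enumerate}
\item[(a)] Two masses become connected after stabilization if and only if they have the same $\nu$.
\item[(b)] On $\tS(W_0^l)$ the values of $\nu$ are $-l,-l+2,\dots,l$.
\item[(c)] On $\cS(W_0^l)$, both $\max|\nu|$ and the number of values of $\nu$ lie between $b_1l^d$ and $b_2l^d$ for all large $l$. The constants $b_1,b_2>0$ depend only on $d$ and $W_0$.
\end{enumerate}
\end{theorem}

\section{One spatial dimension}\label{sec:one}
We prove Theorem \ref{thm:main}(a) for $d=1$ with standard matrix tools. Kitaev \cite{kitaev} discusses a $4\times4$ instance of this case.

Put $A=\gamma M$, so that $D_M(k)=\gamma(\rmi k+A)$. This identifies $\cS(W)$ with the set of real operators $A$ that commute with $G$, have no eigenvalue on the imaginary axis, and satisfy
\begin{equation}\label{eq:ham}
\gamma A\gamma=-A^T .
\end{equation}
The subspace $\tS(W)$ corresponds to the symmetric involutions in this set.

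The function $f(z)=\sgn\mathrm{Re}\,z$ is holomorphic near the spectrum of $A$, odd, and invariant under conjugation. Hence the path $(1-t)A+tf(A)$ preserves all the conditions, and it ends at an involution.

Now let $A^2=1$, with polar decomposition $A=UP$. Both factors commute with $G$. Uniqueness of the decomposition, applied to $A=A^{-1}$, gives $U^2=1$ and $UPU=P^{-1}$. Therefore $-A^T=-UP^{-1}$, and (\ref{eq:ham}) gives $\gamma U\gamma=-U$ and $\gamma P\gamma=P^{-1}$. It follows that $UP^s$ is an involution satisfying (\ref{eq:ham}) for every real $s$. As $s$ decreases from $1$ to $0$ we reach the symmetric involution $U$. Both deformations are continuous in $A$ and fix $\tS(W)$ pointwise.

\section{Stabilization}\label{sec:stable}
Theorem \ref{thm:main}(b) follows from a quantitative statement. Its proof adapts Atiyah's rotation argument for Bott periodicity \cite{atiyah}, in the harmonic oscillator form used in \cite{HKT}. The useful feature here is that the rotation keeps the hamiltonian linear in $k$.

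\begin{proposition}\label{prop:stable}
Let $d\ge1$, $\rho\ge1$, $L=\lfloor2d\rho^4\rfloor$ and $r\ge2^{d-1}\binom{L+d}{d}$. On the set of $M\in\cS(W)$ with $\|M\|\le\rho\,\Delta(M)$, the map $M\mapsto M\oplus J^{\oplus r}$ is homotopic in $\cS(W^{(r)})$ to a map into $\cA(W^{(r)})$. Masses in $\cA(W)$ stay in $\cA(W^{(r)})$ during the homotopy.
\end{proposition}

\subsection{Rotation of the mass}
Let $\mathcal H=\R[x_1,\dots,x_d]e^{-|x|^2/2}\otimes\wedge\R^d$, with the $L^2$ inner product. Let $\epsilon$ be the parity of the exterior degree. Let $e_\alpha$ be exterior multiplication by the $\alpha$th basis vector, and put $e^\pm_\alpha=e_\alpha\pm e_\alpha^T$. These $2d$ operators anticommute, and $(e^\pm_\alpha)^2=\pm1$. With $\Delta=\Delta(M)$ and $\kappa=\Delta/\sqrt{2d}$, define the real antisymmetric operator
$$
B=\kappa\sum_\alpha\left(e^+_\alpha\partial_\alpha+e^-_\alpha x_\alpha\right).
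$$
One has
\begin{equation}\label{eq:osc}
-B^2=\kappa^2\sum_\alpha\left(-\partial_\alpha^2+x_\alpha^2-1+2e_\alpha e_\alpha^T\right).
\end{equation}
This equals $2\kappa^2$ times the \emph{level}, the sum of the Hermite degree and the exterior degree. So $B$ preserves the level, and its kernel is the line spanned by the Gaussian, which is even.

Let $g$ act on $W\otimes\mathcal H$ as $g\otimes1$ if $c(g)=1$ and as $g\otimes\epsilon$ otherwise. Put $\tilde\gamma^\alpha=\gamma^\alpha\otimes\epsilon$ and $\tilde M=M\otimes\epsilon$. These operators anticommute with the $e^\pm_\alpha$, and all of them are admissible. The orthogonal operators
$$
U_\theta=\prod_\alpha\exp\left(\tfrac\theta2\,\tilde\gamma^\alpha e^+_\alpha\right)
$$
commute with $G$ and with the $e^-_\alpha$. They satisfy
\begin{equation}\label{eq:rot}
U_\theta^{-1}\tilde\gamma^\alpha U_\theta=\tilde\gamma^\alpha\cos\theta+e^+_\alpha\sin\theta,\qquad
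U_\theta^{-1}e^+_\alpha U_\theta=e^+_\alpha\cos\theta-\tilde\gamma^\alpha\sin\theta .
\end{equation}
Set $M_\theta=U_\theta\tilde MU_\theta^{-1}$. By (\ref{eq:rot}), $M_{\pi/2}$ anticommutes with every $\tilde\gamma^\alpha$. If $M\in\cA(W)$, then $M_\theta=\tilde M$ for all $\theta$.

We claim that $\mathbf D=\rmi\tilde\gamma\cdot k+B+M_\theta$ satisfies
\begin{equation}\label{eq:gap}
\|\mathbf D\psi\|\ge\frac{\Delta}{\sqrt2}\,\|\psi\|
\end{equation}
for all $k$ and $\theta$. Put $p=-\rmi\kappa\partial$, $\xi=k\cos\theta-p\sin\theta$ and $\eta=k\sin\theta+p\cos\theta$. Then $U_\theta^{-1}\mathbf DU_\theta=Q+Q'$, where
$$
Q=\rmi\tilde\gamma\cdot\xi+\tilde M,\qquad Q'=\rmi e^+\!\cdot\eta+\kappa\,e^-\!\cdot x
$$
are skew-Hermitian. After Fourier transformation in $x$, the operator $Q$ is multiplication by $D_M(\xi)\otimes\epsilon$. Hence $\|Q\psi\|\ge\Delta\|\psi\|$. The only contribution to the anticommutator of $Q$ and $Q'$ comes from $[\xi_\alpha,x_\alpha]$:
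$$
QQ'+Q'Q=-\kappa^2\sin\theta\sum_\alpha\tilde\gamma^\alpha e^-_\alpha .
$$
Its norm is at most $d\kappa^2=\Delta^2/2$, and (\ref{eq:gap}) follows.

\subsection{Truncation}
We now cut off the oscillator, much as in the construction of the spectral localizer \cite{LSB}. Let $\Pi$ be the projection onto the levels at most $L$. It commutes with $G$, $\tilde\gamma^\alpha$, $\tilde M$ and $B$. Thus $W\otimes\Pi\mathcal H$ is a finite-dimensional Dirac module, with masses
$$
\mathbf M_\theta=B+\Pi M_\theta\Pi .
$$

These masses are gapped. Suppose that $\psi=\Pi\psi$ and $\Pi\mathbf D\psi=0$. Then $\mathbf D\psi=(1-\Pi)M_\theta\psi$. The operator $\mathbf D_0=\rmi\tilde\gamma\cdot k+B$ preserves levels, and $-\mathbf D_0^2=|k|^2-B^2$. By (\ref{eq:osc}) it is invertible on the levels above $L$, with inverse of norm at most $1/\Lambda$, where $\Lambda=\kappa\sqrt{2(L+1)}$. The vector $\psi'=\mathbf D_0^{-1}(1-\Pi)M_\theta\psi$ is orthogonal to $\psi$, and $\mathbf D(\psi-\psi')=-M_\theta\psi'$. Now (\ref{eq:gap}) gives
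$$
\frac{\Delta}{\sqrt2}\|\psi\|\le\frac{\Delta}{\sqrt2}\|\psi-\psi'\|\le\frac{\|M\|^2}{\Lambda}\|\psi\| .
$$
The inequality $L+1>2d\rho^4$ implies $\Delta\Lambda/\sqrt2>\|M\|^2$. So $\psi=0$.

The mass $\mathbf M_{\pi/2}$ is anticommuting, so it remains to connect $\mathbf M_0$ to the stabilization of $M$. Let $\mathcal H'$ be the orthogonal complement of $\ker B$ in $\Pi\mathcal H$. Then $\mathbf M_0$ is the direct sum of $M$ and the mass $B+\tilde M$ on $W\otimes\mathcal H'$. On $\mathcal H'$ the operator $B$ is invertible and anticommutes with $\rmi\tilde\gamma\cdot k+t\tilde M$. We may therefore scale $\tilde M$ to zero and then flatten $B$, keeping the gap open.

The operator $B|B|^{-1}$ does not depend on $M$. It squares to $-1$ and exchanges the even and odd parts of $\mathcal H'$. A choice of orthonormal basis in the even part identifies $(W\otimes\mathcal H',B|B|^{-1})$ with $\frac12\dim\mathcal H'$ copies of $(W\oplus W^-,J)$. Moreover $\dim\mathcal H'\le2^d\binom{L+d}{d}$. Every step is continuous in $M$ and preserves anticommutation when $M\in\cA(W)$. After adding further copies of $J$ if necessary, this proves Proposition \ref{prop:stable}.

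A map from a disc to $\varinjlim\cS(W^{(r)})$ has its image in one stage, and $\|M\|/\Delta(M)$ is bounded on that image. Apply the proposition to this stage. The trivial summands it adds are again sums of copies of $(W\oplus W^-,J)$. Hence every map of a disc with boundary in $\varinjlim\cA(W^{(r)})$ can be deformed, as a map of pairs, into that subspace. Spectral flattening commutes with stabilization, and Theorem \ref{thm:main}(b) follows.

\section{The index of a mass term}\label{sec:index}
From now on $d\ge2$, the pair $(W_0,\beta)$ is elementary, and $W=W_0^l$. We write $\beta$ also for its direct sum on $W$.

\subsection{An auxiliary symmetry}
The operator $\omega=\gamma^1\cdots\gamma^d\beta$ is orthogonal, squares to $\pm1$, and commutes with each element of $G$ up to sign. The identity
\begin{equation}\label{eq:omega}
\omega X=(-1)^dX\omega
\end{equation}
holds for $X=\gamma^\alpha$ and $X=\beta$. Therefore $\iota(M)=(-1)^d\omega M\omega^{-1}$ is an involution of the pair $(\cS(W),\tS(W))$. Its fixed points are the masses that satisfy (\ref{eq:omega}).

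\begin{lemma}\label{lem:integer}
If $(W_0,\beta)$ is of integer type, then $\omega$ is a real linear combination, independent of $l$, of elements $g\in G$ with $c(g)=(-1)^d$. Hence $\iota$ is the identity.
\end{lemma}

We define the index on a larger class than the fixed set. Let $\cF(W)$ consist of the invertible functions $D(k)=\rmi\gamma\cdot k+V(k)$ in which $V$ is continuous, bounded and skew-Hermitian and satisfies (\ref{eq:omega}). The homogeneous extension
$$
\hat D(k_0,k)=\rmi\gamma\cdot k+k_0V(k/k_0),\qquad \hat D(0,k)=\rmi\gamma\cdot k,
$$
is continuous and invertible on $\R^{d+1}\setminus0$. For $D=D_M$ it is a linear pencil.

Fix an eigenvalue $\mu$ of $\omega$, and let $W_\pm\subset W\otimes\C$ be the eigenspaces for $\pm\mu$. For odd $d$ consider $\hat D:W_+\to W_-$. For even $d$ consider $\hat D|_{W_+}+t$, with an additional real variable $t$. In both cases we obtain invertible matrices on $\R^{2j}\setminus0$, where $j=\lfloor d/2\rfloor+1$. Their class in $\pi_{2j-1}(\mathrm{GL}_\infty(\C))=\Z$ is denoted by $\ind D$. It is additive, and invariant under homotopies in which $V$ stays uniformly bounded.

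For $D_\beta$ this matrix function is a direct sum of copies of a single irreducible Clifford symbol, because $W_+$ is an eigenspace of the volume element. Such a symbol generates the homotopy group \cite{ABS}. So $\ind D_\beta\neq0$. We normalize by
$$
\nu(D)=\frac{\ind D}{\ind\,(D_\beta\text{ on }W_0)},\qquad \nu(M)=\nu(D_M).
$$
The reflection $k_0\mapsto-k_0$ shows that reversing the sign of a mass reverses $\nu$.

Let $M\in\tS(W)$ be fixed by $\iota$. Then $M$ commutes with $\beta$, so $\beta^{-1}M$ is a symmetric involution commuting with $G$, $\gamma^\alpha$ and $\beta$. Its eigenspaces are sums of copies of $(W_0,\beta)$, on which $M=\pm\beta$. Consequently
\begin{equation}\label{eq:range}
\nu\bigl(\tS(W)^\iota\bigr)=\{-l,-l+2,\dots,l\}.
\end{equation}

\subsection{Two rules of computation}
Let $F=(F_0,F'):\R^d\to\R^{d+1}\setminus0$ be smooth, with $F_0$ and $F'(k)-k$ bounded. Suppose that the zeros of $F'$ are nondegenerate. Then $D_F=\rmi\gamma\cdot F'+F_0\beta$ belongs to $\cF(W_0)$, and
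\begin{equation}\label{eq:degree}
\nu(D_F)=\sum_{F'(z)=0}\sgn\bigl(F_0(z)\det dF'(z)\bigr).
\end{equation}
This is the familiar sum over Dirac points (cf.\ \cite{sticlet}). To prove it, write $\hat D_F=\hat D_\beta\circ\hat F$ with $\hat F(k_0,k)=k_0F(k/k_0)$, so that $\nu(D_F)=\deg\hat F$. The preimages of $(1,0,\dots,0)$ are the points $(1,z)/F_0(z)$. At such a point the Jacobian of $\hat F$ is $F_0(z)\det dF'(z)$.

The second rule concerns Schur complements. Consider an $\iota$-invariant mass, written in block form, for which
$$
D_M=\begin{pmatrix}D_1&K\\-K^T&D_2\end{pmatrix}
$$
and $D_2$ is gapped. Then $D_M$ is gapped if and only if $\Sigma=D_1+KD_2^{-1}K^T$ is invertible for all $k$. In that case
\begin{equation}\label{eq:schur}
\nu(M)=\nu(\Sigma)+\nu(D_2).
\end{equation}
Indeed, replace $K$ by $tK$ and $D_1$ by $\Sigma-t^2KD_2^{-1}K^T$. The Schur complement is unchanged, so this is a homotopy in $\cF(W)$ from $D_M$ to $\Sigma\oplus D_2$.

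\section{Mass terms of large index}\label{sec:large}
\subsection{The lower bound}
Put $\chi=1/(1+|k|^2)$ and $y_\alpha=\chi k_\alpha$. Polynomials in these functions can be produced as Schur complements, at a cost linear in the length of the formula.

\begin{lemma}\label{lem:realize}
Let $\varphi_0,\dots,\varphi_d$ be given by formulas built by addition and multiplication from real constants and the functions $\chi$ and $\rmi y_\alpha$. Let $s$ be the total number of occurrences of these functions. If
$$
D=\rmi\gamma\cdot k+\varphi_0\beta+\sum_\alpha\varphi_\alpha\gamma^\alpha
$$
belongs to $\cF(W_0)$, then $\nu(D)=\nu(M)$ for some $M\in\cS(W_0^{8s+1})^\iota$.
\end{lemma}

We apply the lemma to a function with a $d$-dimensional grid of Dirac points. Fix $m\ge1$ and $\delta>0$ with $m\delta\sqrt d<1/3$. Define
$$
q(u)=\prod_{i=1}^m\Bigl(1-\frac{u}{(i\delta)^2}\Bigr),\qquad P(x)=x\,q(x^2),\qquad \phi(k)=\chi^{3/2}k,
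$$
and put $u_\alpha=\phi_\alpha^2=\chi y_\alpha^2$. Choose $w_1,\dots,w_d$ linearly independent over $\mathbb Q$, and set
\begin{align*}
F_\alpha&=k_\alpha\,q(u_\alpha)=\chi^{-3/2}P(\phi_\alpha),\qquad 1\le\alpha\le d,\\
F_0&=\Bigl(t-\sum_\alpha w_\alpha u_\alpha\Bigr)(3\chi-2)\prod_\alpha P'(\phi_\alpha).
\end{align*}

As a function of $|k|$, the norm $|\phi|$ increases to $2/(3\sqrt3)>1/3$ at $|k|^2=1/2$ and then decreases to zero. The sign of $\det d\phi$ is that of $3\chi-2$. The zeros of $F'=(F_1,\dots,F_d)$ are the preimages under $\phi$ of the grid $\delta\{-m,\dots,m\}^d$. The origin has one preimage and every other grid point has two. At each zero, $\det dF'$ is nonzero and has the sign of $(3\chi-2)\prod P'(\phi_\alpha)$.

The sum $\sum w_\alpha u_\alpha$ takes $(m+1)^d$ distinct values on the zeros. For $t$ different from these values, $F$ has no zero, and (\ref{eq:degree}) gives
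$$
\nu(D_F)=\sum_{F'(z)=0}\sgn\Bigl(t-\sum_\alpha w_\alpha u_\alpha(z)\Bigr).
$$
As $t$ varies, this takes $(m+1)^d+1$ values. The largest is $2(2m+1)^d-1$.

We have $u_\alpha=-\chi(\rmi y_\alpha)^2$ and $k_\alpha u_\alpha=y_\alpha^3$. Hence $\rmi(F_\alpha-k_\alpha)$ is $(\rmi y_\alpha)^3$ times a real polynomial in $u_\alpha$ of degree $m-1$. Also $P'(\phi_\alpha)$ is a real polynomial in $u_\alpha$ of degree $m$. By Horner's scheme, Lemma \ref{lem:realize} applies to $D_F$ with $s=O(m)$, independently of $t$.

Given a large $l$, take the largest $m$ for which $8s+1\le l$, and fill the remaining copies of $W_0$ with the mass $\beta$. This adds a fixed nonnegative number to $\nu$. We conclude that, for some $b_1>0$ and all large $l$,
\begin{equation}\label{eq:lower}
\#\,\nu\bigl(\cS(W_0^l)^\iota\bigr)\ge b_1l^d,\qquad \max_{\cS(W_0^l)^\iota}\nu\ge b_1l^d .
\end{equation}

\subsection{The upper bound}
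The matching upper bound holds for arbitrary linear pencils. Their index is defined as in section \ref{sec:index}, using $A(x)$ for odd $d$ and $A(x)+t$ for even $d$.

\begin{lemma}\label{lem:pencil}
Let $A(x)=\sum_{i=0}^dx_iA_i$ be a pencil of complex $N\times N$ matrices, invertible for every real $x\ne0$. If $d$ is even, assume that the $A_i$ are skew-Hermitian. Put $j=\lfloor d/2\rfloor+1$ and $a=\lceil d/2\rceil-1$, and let $N>j$. Then
\begin{equation}\label{eq:upper}
(j-1)!\,|\ind A|\le\sum_{i=0}^a(-1)^{a-i}\binom Ni\binom{j-1-i}{a-i}\binom{N-j+d-i}{d-i}.
\end{equation}
In particular $|\ind A|=O(N^d)$ for fixed $d$.
\end{lemma}

The bound is $\binom N2$ for $d=2$ and $N(N-1)(2N-1)/6$ for $d=3$.

\subsection{Completion of the proofs}
Suppose that $(W_0,\beta)$ is of integer type. By Lemma \ref{lem:integer}, $\nu$ is defined on all of $\cS(W_0^l)$, and it is preserved by isomorphisms of Dirac modules. Theorem \ref{thm:growth}(b) is (\ref{eq:range}), and these $l+1$ values label the components of $\tS(W_0^l)$.

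The operator $\beta$ identifies $W^-$ with $W$, so stabilization leads again to sums of copies of $W_0$. Since $J$ is conjugate to $-J$ by $1\oplus(-1)$, we have $\nu(J)=0$. By Proposition \ref{prop:stable}, every mass can be deformed into $\tS$ after stabilization. This proves that $\nu$ is an integer, and it proves Theorem \ref{thm:growth}(a). Part (c) follows from (\ref{eq:lower}) and Lemma \ref{lem:pencil}, with $N=\dim W_+\le l\dim W_0$.

For an arbitrary class we use the Smith inequality \cite[chapter III]{bredon}. For an involution $\iota$ of a finite-dimensional triangulable pair $(X,Y)$ it states that
$$
\dim H_*(X,Y;\Z_2)\ge\dim H_*(X^\iota,Y^\iota;\Z_2).
$$
It applies to the linear involution $\iota$ of the semialgebraic pair $(\cS(W_0^l),\tS(W_0^l))$. By (\ref{eq:range}) and (\ref{eq:lower}), at least $b_1l^d-l-1$ components of $\cS(W_0^l)^\iota$ are disjoint from $\tS(W_0^l)^\iota$. Each contributes one dimension to the relative $H_0$. Since $d\ge2$, Theorem \ref{thm:main}(c) follows.

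\section{Examples}\label{sec:examples}
\subsection{Six Majorana fields in the plane}
Let $d=2$ and let $G$ be trivial (class D). Take $W_0=\R^2$, let $\gamma^1,\gamma^2$ be the two real Pauli matrices, and put $\beta=\gamma^1\gamma^2$. Here $\nu$ is twice the usual half-integer Chern number, up to orientation. On $W_0^3$ consider
\begin{equation}\label{eq:example}
M=\begin{pmatrix}\frac45\beta&\sqrt2&0\\[2pt]-\sqrt2&\frac35\beta&\gamma^1\\[2pt]0&-\gamma^1&\frac35\beta\end{pmatrix}.
\end{equation}
The lower $4\times4$ block $D_2$ of $D_M$ is unitarily equivalent to the sum of the two operators $\rmi\gamma\cdot(k\mp(1,0))+\frac35\beta$. It is gapped, and $\nu(D_2)=2$. Put
$$
s_\pm=\left(\tfrac9{25}+(k_1\mp1)^2+k_2^2\right)^{-1},\qquad S=s_++s_- .
$$
The Schur complement is $D_F$, with
$$
F_0=\tfrac45-\tfrac35S,\qquad F_1=k_1(1-S+4s_+s_-),\qquad F_2=k_2(1-S).
$$

On the axis $k_2=0$ one has
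$$
1-S+4s_+s_-=s_+s_-\left(\bigl(k_1^2-\tfrac{41}{25}\bigr)^2+\tfrac{11}{25}\right)>0,
$$
so the only zero of $F'$ there is the origin. At the origin $S=25/17$, which makes both $\det dF'$ and $F_0$ negative. Off this axis, a zero requires $S=1$ and then $k_1=0$. This gives $k=(0,\pm\frac45)$, where $\det dF'>0$ and $F_0=\frac15$.

Thus $M$ is gapped, and (\ref{eq:degree}) and (\ref{eq:schur}) give $\nu(M)=3+2=5$. Anticommuting masses on $W_0^3$ have $|\nu|\le3$. So (\ref{eq:example}) cannot be deformed to an anticommuting mass.

\subsection{Class CI in three dimensions}
This case is of integer type and is worked out in \cite[section 7.2]{AK}. For a multiplicity space $\HH^{4l}$, the conjecture gives $l+1$ inequivalent masses. By Theorem \ref{thm:growth}, the number of masses that remain inequivalent even after stabilization is of order $l^3$.

\section{Summary and discussion}\label{sec:discussion}
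The product of Clifford extension spaces found in \cite{AK} describes gapped Dirac hamiltonians exactly for $d\le1$ and stably for all $d$. For $d\ge2$ it does not describe them at large finite size, whatever the symmetry class. The conditional count of mass terms in \cite{AK} is therefore a theorem for $d\le1$. For $d\ge2$ and integer type it is too small by a factor of order at least $l^{d-1}$.

That continuous hamiltonians are stably classified by anticommuting masses is due to Kitaev \cite{kitaev}. Freed and Moore \cite{FM} developed the equivariant theory, and Kennedy and Zirnbauer \cite{KZ} gave a homotopy-theoretic treatment with bounds on the stable range. Chung and Shapiro \cite{CS} obtained the periodic table as the set of components of a space of local operators. Theorem \ref{thm:main}(b) differs in that the whole deformation consists of first-order operators with constant coefficients and a fixed kinetic term. Theorem \ref{thm:growth} shows that this class has no stable range for $\pi_0$ in the usual sense: increasing $l$ increases the discrepancy.

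The replica models of irradiated graphene, studied by Usaj, Perez-Piskunow, Foa Torres and Balseiro \cite{usaj} and rigorously by Bal and Massatt \cite{BM}, are Dirac hamiltonians of class A in $d=2$. Their invariant grows quadratically with the number of replicas. The failure of the conjecture and the order of the lower bound in that case are thus implicit in those works. We know of no earlier statement for general classes and dimensions, and of no earlier matching upper bound.

The proof of Lemma \ref{lem:pencil} follows the method of Petrovskii and Oleinik, in Khovanskii's formulation \cite{khov}: a signed count of real solutions is a signature, and a residue identity supplies an isotropic subspace. Arriagada Cort\'es and Juri\v{c}i\'c \cite{ACJ} recently used this method for two-band lattice models, and noted that multiband systems need a different construction. For linear pencils we obtain one by treating kernel vectors as additional unknowns. Lemma \ref{lem:realize} is a symmetric version of the classical linearization of rational expressions; see for instance \cite{HMV}.

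Several questions remain open. We have not determined the homotopy type of $\cS(W)$ at finite size for $d\ge2$, or the best constants in Theorem \ref{thm:growth}. Outside integer type, Theorem \ref{thm:main}(c) does not say whether the failure already occurs on connected components. Finally, $\cS(W)$ is semialgebraic and has finitely many components, so a single $r$ suffices to deform all of them into $\tS(W^{(r)})$. For integer type, Theorem \ref{thm:growth} forces this $r$ to be at least of order $l^{d-1}$. The upper bound of Proposition \ref{prop:stable} depends on the gap, and we do not know a polynomial bound in $l$ alone.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{lem:integer}]
The modules $(W_0,\beta)$ and $(W_0,-\beta)$ are inequivalent representations of one compact group, generated by $G$ and the Clifford generators. Their characters differ. Hence $\tr(g\gamma^I\beta)\ne0$ for some $g\in G$ and some product $\gamma^I$ of distinct Dirac matrices. Conjugation by $\beta$ multiplies $g\gamma^I\beta$ by $c(g)(-1)^{|I|}$. Conjugation by $\gamma^\alpha$ with $\alpha\notin I$ multiplies it by the opposite sign. So $I=\{1,\dots,d\}$ and $c(g)=(-1)^d$.

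Let $\mathcal G\subset\mathrm{End}\,W_0$ be the span of the elements $g$ with $c(g)=(-1)^d$. By the above, the orthogonal projection $z$ of $\omega$ on $\mathcal G$ is nonzero. Transposition and conjugation by elements of $G$ are isometries that preserve $\mathcal G$. They multiply $\omega$ by signs, and hence multiply $z$ by the same signs. Conjugation by $\gamma^\alpha$ or $\beta$ multiplies both $z$ and $\omega$ by $(-1)^d$. In particular $z$ commutes with $\omega$. Thus $\omega^{-1}z$ is symmetric and commutes with $G$, $\gamma^\alpha$ and $\beta$. By irreducibility it is a nonzero scalar, so $\omega\in\mathcal G$. The same linear combination represents $\omega$ on $W_0^l$, and (\ref{eq:omega}) follows for every admissible $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:realize}]
Call a real operator on $W_0$ \emph{odd} if it is admissible and satisfies (\ref{eq:omega}). Transposes and triple products of odd operators are odd. Say that a function $\Phi$ has \emph{size} $h$ if
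$$
\Phi(k)=Z+Y\cR(k)^{-1}X,\qquad \cR(k)=\cR_0(k)+T .
$$
Here $\cR_0$ is block diagonal, with $h$ entries $\rmi\gamma\cdot k+\beta$ and $h$ entries $\rmi\gamma\cdot k-\beta$, and $T$ is strictly upper triangular. The operator $Z$ and all entries of the row $Y$, the column $X$ and the matrix $T$ are constant and odd. Triangularity makes $\cR(k)$ invertible.

Sizes add under sums, and a size can be increased by adding decoupled blocks. Right multiplication by a product of two odd constants preserves the size. Sizes also add under the product $\Phi_1\beta^{-1}\Phi_2$, which equals
$$
Z_1\beta^{-1}Z_2+\begin{pmatrix}Y_1&Z_1\beta^{-1}Y_2\end{pmatrix}
\begin{pmatrix}\cR_1&-X_1\beta^{-1}Y_2\\0&\cR_2\end{pmatrix}^{-1}
\begin{pmatrix}X_1\beta^{-1}Z_2\\X_2\end{pmatrix}.
$$
For $R_\pm=(\rmi\gamma\cdot k\pm\beta)^{-1}=-\chi(\rmi\gamma\cdot k\pm\beta)$ one computes
\begin{gather*}
\beta(R_+-R_-)\beta=2\chi\beta,\\
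\beta(R_++R_-)\beta+\gamma^\alpha(R_++R_-)\gamma^\alpha=-4\rmi y_\alpha\gamma^\alpha .
\end{gather*}
So $\chi\beta$ and $\rmi y_\alpha\beta$ have size $2$. Induction on the formulas shows that $V=D-\rmi\gamma\cdot k$ has size $2s$.

Write $V=Z+Y\cR^{-1}X$ and put
$$
D_1=\rmi\gamma\cdot k+\tfrac12(Z-Z^T),\quad
K=\begin{pmatrix}-X^T&\frac12Y\end{pmatrix},\quad
D_2=\begin{pmatrix}0&-\cR\\ \cR^*&0\end{pmatrix}.
$$
Then $D_2$ is gapped. Since $V$ is skew-Hermitian,
$$
D_1+KD_2^{-1}K^T=\rmi\gamma\cdot k+\tfrac12(V-V^*)=D .
$$

The Dirac matrices of $D_2$ are $-\sigma_1\otimes\gamma^\alpha$, where $\sigma_1$ exchanges the two halves. Diagonalizing $\sigma_1$ gives $4s$ copies of $\gamma^\alpha$ and $4s$ copies of $-\gamma^\alpha$. Let $\tau=\gamma^1\cdots\gamma^d$ for even $d$, and $\tau=\omega$ for odd $d$. This operator commutes with $G$ and $\omega$ and anticommutes with every $\gamma^\alpha$. Conjugating the second group of copies by $\tau$ identifies the module with $W_0^{8s}$. Thus $D_1$, $K$ and $D_2$ define a mass $M\in\cS(W_0^{8s+1})^\iota$.

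Finally, scaling $T$ to zero deforms $D_2$ to $-\sigma_1\otimes\cR_0$. The masses of this operator occur in opposite pairs, so $\nu(D_2)=0$. Formula (\ref{eq:schur}) gives $\nu(M)=\nu(D)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pencil}]
Put $m=N-j\ge1$. Let $v$ and $w$ range over $\C^{m+1}\subset\C^N$, the span of the first $m+1$ basis vectors.

\emph{Step 1: the equations.} On $P=\PP^m\times\PP^m$, with coordinates $(v,w)$, let $E_0=\cO(1,0)^N\oplus\cO(0,1)^N$. For odd $d$ put $E=E_0$. For even $d$ let $E$ be the kernel of the surjection
$$
E_0\to\cO(1,1),\qquad (y,y')\mapsto w^Ty+v^Ty' .
$$
In both cases $E$ has rank $q=2m+d+1$, and $K_P\otimes\det E\cong\cO(a,a)$, where $K_P$ is the canonical bundle.

Choose one more matrix $A_\infty$, skew-Hermitian if $d$ is even. Let $\mathcal X=\PP^{d+1}\times P$, which has dimension $q$, and let $\mathcal E=\cO(1)\boxtimes E$. The formula
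$$
\zeta(x,v,w)=\bigl((A(x)+A_\infty)v,\ (\bar A(x)+\bar A_\infty)w\bigr),\qquad x\in\C^{d+1},
$$
where the bar conjugates coefficients, extends to a section of $\mathcal E$. It is compatible with the real structure $\sigma(x,v,w)=(\bar x,\bar w,\bar v)$.

The complex span of all sections of this form generates $\mathcal E$. For odd $d$ this is clear. For even $d$ it holds because $B\mapsto(Bv,-B^Tw)$ maps the complex matrices onto the fibre of $E$. A small perturbation does not change $\ind A$, and real parameters are Zariski dense. By Bertini's theorem we may therefore assume the following:
\begin{itemize}
\item the zero set $\Xi$ of $\zeta$ is finite and transverse, and lies in $\C^{d+1}\times P$;
\item the $N$ equations $A(x)v=0$ define a complete intersection in $\PP^d\times\PP^m$.
\end{itemize}

\emph{Step 2: the real zeros.} The real locus of $\C^{d+1}\times P$ is $\R^{d+1}\times\C\PP^m$. Let $e$ be the signed number of zeros of $\zeta$ on it. We claim that
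\begin{equation}\label{eq:euler}
e=\pm(j-1)!\,\ind A .
\end{equation}
Let $g=A(x)+A_\infty$ for odd $d$, and $g=A(x)+A_\infty+t$ for even $d$. Use $g$, on the boundary of a large ball in $\R^{2j}$, as the clutching function of a bundle $\xi$ over $S^{2j}$. On $S^{2j}\times\C\PP^m$ the bundle $\xi\boxtimes\cO(1)$ has a section equal to $gv$ over the ball and to $v$ over its complement. Its signed number of zeros is $c_N(\xi\boxtimes\cO(1))=c_j(\xi)$. By Bott's theorem, $c_j(\xi)=\pm(j-1)!\,\ind A$ \cite{husemoller}.

For odd $d$ these zeros are the real zeros of $\zeta$. For even $d$ the real part of $E$ is $\{y:\mathrm{Re}\langle v,y\rangle=0\}$. It has the complement $\R v$ in $\cO(1)^N$, and the component of $gv$ along this complement is $t$. So the zeros and their signs again agree, up to one overall sign. This proves (\ref{eq:euler}).

\emph{Step 3: a Hermitian form.} Choose a linear form $\ell$ such that $\ell(v)$ and $\bar\ell(w)$ do not vanish on $\Xi$, and normalize both to $1$ there. Choose the isomorphism $K_P\otimes\det E\cong\cO(a,a)$ compatibly with the real structures. The Jacobian of $\zeta$ then becomes a nowhere vanishing function $\mathcal J$ on $\Xi$, with $\mathcal J(\sigma z)=\overline{\mathcal J(z)}$. On the real locus our trivialization is $|\ell(v)|^{2a}$, which vanishes only in codimension two. Hence the signs of $\mathcal J$ at the real zeros are their local signs, up to one overall sign.

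On $V=\C^\Xi$ define the nondegenerate Hermitian form
$$
\langle f,f'\rangle=\sum_{z\in\Xi}\frac{\overline{f(\sigma z)}\,f'(z)}{\mathcal J(z)} .
$$
Each pair of nonreal zeros contributes a hyperbolic plane, so the signature is $\pm e$. Let $V_i\subset V$ consist of the restrictions of polynomials in $(x,v)$ that have degree at most $i$ in $x$ and are homogeneous of degree $a$ in $v$.

The residue theorem \cite{GH} states that $\sum_{z\in\Xi}\psi(z)/\mathcal J(z)=0$ for every global section $\psi$ of
$$
K_{\mathcal X}\otimes\det\mathcal E=\cO(2m-1;a,a).
$$
Therefore $V_{m-1}$ is isotropic, and
\begin{equation}\label{eq:sig}
|e|\le\dim V-2\dim V_{m-1}.
\end{equation}

\emph{Step 4: duality.} We show that
\begin{equation}\label{eq:dual}
\dim V\le\dim V_{m-1}+\dim V_m .
\end{equation}
First, for $p\ge1$ and $a_1,a_2\ge0$,
\begin{equation}\label{eq:vanish}
H^p\bigl(P,\wedge^pE^*\otimes\cO(a_1,a_2)\bigr)=0 .
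\end{equation}
Indeed, $\wedge^pE^*$ has a left resolution whose $i$th term is $\wedge^{p-i}E_0^*\otimes\cO(-i,-i)$. For odd $d$ only the term $i=0$ occurs. It is therefore enough to check that $H^{p+i}$ vanishes for the bundles
$$
\cO(a_1-i-p_1,\ a_2-i-p_2),\qquad p_1+p_2=p-i .
$$
Nonvanishing would require $p+i=m$ with one degree below $-m$, or $p+i=2m$ with both degrees below $-m$. But each degree is at least $-p$, and their sum is at least $-(p+i)$. So neither case occurs.

Let $\mathcal L=\cO(m-1;a,0)$ and $\mathcal L'=\cO(m;0,a)$, so that $\mathcal L\otimes\mathcal L'=K_{\mathcal X}\otimes\det\mathcal E$. For $0<p<q$ we have
$$
H^p(\mathcal X,\wedge^p\mathcal E^*\otimes\mathcal L)=0 .
$$
To see this, use the K\"unneth formula. Its two terms contain $H^p$ and $H^{p-d-1}$ of $\wedge^pE^*\otimes\cO(a,0)$ on $P$. The first vanishes by (\ref{eq:vanish}). The second is Serre dual to $H^{q-p}(P,\wedge^{q-p}E^*\otimes\cO(0,a))$, which also vanishes by (\ref{eq:vanish}).

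It follows that the iterated connecting map of the Koszul resolution of $\Xi$,
$$
\partial:V=H^0(\Xi,\mathcal L)\to H^q(\mathcal X,\wedge^q\mathcal E^*\otimes\mathcal L)=H^0(\mathcal X,\mathcal L')^*,
$$
has kernel $V_{m-1}$. By naturality under multiplication by sections of $\mathcal L'$, every $\partial f$ annihilates the sections that vanish on $\Xi$. So the rank of $\partial$ is at most the dimension of the image of $H^0(\mathcal X,\mathcal L')$ on $\Xi$. That image is conjugate to $V_m$ under $\sigma$. This proves (\ref{eq:dual}).

\emph{Step 5: the middle quotient.} By (\ref{eq:sig}) and (\ref{eq:dual}), $|e|\le\dim V_m/V_{m-1}$. On $\Xi$ we have $A(x)v=-A_\infty v$. Hence $V_m/V_{m-1}$ is a quotient of the part of bidegree $(m,a)$ of $\C[x,v]/(A(x)v)$.

To compute the dimension of this part, twist the Koszul resolution of the complete intersection $A(x)v=0$ in $\PP^d\times\PP^m$ by $\cO(m,a)$. Its terms are sums of bundles $\cO(m-p,a-p)$ with $0\le p\le N$. None has higher cohomology. For $p\le m$ the degrees are at least $0$ and $-m$ respectively. For $p>m$ the first degree lies between $-j\ge-d$ and $-1$. The complex of global sections therefore computes the cohomology of a sheaf. It lies in nonpositive degrees, so it is exact except at its last term.

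The required dimension is thus the Euler characteristic of this complex. It is the coefficient of $s^mu^a$ in
$$
\frac{(1-su)^N}{(1-s)^{d+1}(1-u)^{m+1}}
=\sum_i\binom Ni u^i(1-u)^{j-1-i}(1-s)^{i-d-1},
$$
where we used $1-su=(1-u)+u(1-s)$. This coefficient is the right side of (\ref{eq:upper}), and each of its $a+1$ terms is $O(N^d)$. Together with (\ref{eq:euler}), this proves the lemma.
\end{proof}

\end{document}
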